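\documentclass[12pt]{article}
\newcommand{\nc}{\newcommand}
\nc{\iy}{\infty} \nc{\ph}{\phi} \nc{\ps}{\psi} \nc{\inv}{^{-1}}
\nc{\be}{\begin{equation}} \nc{\ee}{\end{equation}}
\nc{\cB}{{\cal B}} \nc{\tr}{{\rm tr}\,} \nc{\noi}{\noindent}
\nc{\Hp}{H^{\iy}} \nc{\Hm}{\overline{H^{\iy}}}
\nc{\twotwo}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\begin{document}

\begin{center}{\bf A SHORT PROOF OF THE TOEPLITZ DETERMINANT\\
IDENTITY OF BORODIN AND OKOUNKOV}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}{\small We obtain the Borodin--Okounkov identity, for
ordinary and for block Toeplitz determinants, by taking determinants in
one matrix equation. The constant in the scalar identity is found by
counting the interchanges needed to reverse a product. The strong
Szeg\"o limit theorem is thus a consequence of the proof and not one of
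its ingredients.}\end{quotation}

Borodin and Okounkov [2] showed that a Toeplitz determinant is a constant
times $\det\,(I-K_n)$, where $K_n$ is a product of two Hankel operators.
For positive symbols this had appeared earlier in work of Geronimo and
Case [8]. Basor and Widom [1] found two operator-theoretic proofs and the
extension to block determinants, and B\"ottcher [3, 4] found two more.
The one in [4] is the shortest earlier proof known to us. It inverts
$I-K_0$, recognizes the Toeplitz determinant as a minor of the inverse,
and applies Jacobi's theorem on complementary minors, which must first be
extended to operators. In all four proofs the explicit value of the
constant is imported. It comes from the strong Szeg\"o limit theorem or,
as in [5], from the Pincus--Helton--Howe formula.

The proof below dispenses with the inverse of $I-K_0$ and with all three
of these theorems. It has two steps. The first finds the dependence on
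$n$ by multiplying $I-K_0$ by one explicit matrix, and the second finds
the constant by a count. The block case then takes a few more lines. The
gain is one of economy, and the ideas borrowed from earlier work are
listed at the end.

First we fix the notation and state the identity. For a bounded function
$f$ on the unit circle, with Fourier coefficients $f_k$, put
$\tilde f(z)=f(1/z)$ and
\[T(f)=(f_{i-j})_{i,j\ge0},\qquad H(f)=(f_{i+j+1})_{i,j\ge0}.\]
The upper-left $n\times n$ block of $T(f)$ is $T_n(f)$, and
$D_n(f)=\det T_n(f)$. We write $f\in\Hp$ if $f_k=0$ for $k<0$, and
$f\in\Hm$ if $f_k=0$ for $k>0$. Let $\cB$ consist of the bounded $f$ with
$\sum|k|\,|f_k|^2<\iy$, that is, those for which $H(f)$ and $H(\tilde f)$
are Hilbert-Schmidt. It is a Banach algebra.\footnote{This is well known.
Take the norm $\|f\|_\iy+\|H(f)\|_2+\|H(\tilde f)\|_2$, where
$\|\cdot\|_2$ is the Hilbert-Schmidt norm. Splitting the sum
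$(fg)_{i+j+1}=\sum_k f_{i-k}\,g_{k+j+1}$ into $k\ge0$ and $k<0$ gives
$H(fg)=T(f)H(g)+H(f)T(\tilde g)$. Since $\|T(f)\|\le\|f\|_\iy$, this and
the same formula for $\tilde f\tilde g$ show that the norm is
submultiplicative.}

The hypothesis, which is that of [1], is that $\ph=\ph_+\,\ph_-$, where
$\log\ph_+\in\cB\cap\Hp$ and $\log\ph_-\in\cB\cap\Hm$ both have mean
zero. Then $b=\ph_-/\ph_+$ and $c=\ph_+/\ph_-$ belong to $\cB$, so
$K=H(b)\,H(\tilde c)$ is trace class. Its entries are
\[K(i,j)=\sum_{k=1}^\iy b_{i+k}\,c_{-k-j},\]
and $K_n$ denotes the part of this matrix with $i,\,j\ge n$. The identity
says that for every $n\ge1$
\be D_n(\ph)=Z\,\det\,(I-K_n),\qquad
Z=\exp\,\Big\{\sum_{k=1}^\iy k\,(\log\ph)_k\,(\log\ph)_{-k}\Big\}.
\label{BO}\ee

We take for granted only the basic properties of $\det\,(I+B)$ for trace
class $B$, for which see [12, Chap.~3]. The determinant is multiplicative
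and invariant under similarity. For a $2\times2$ block triangular matrix
it is the product of the determinants of the diagonal blocks. And, with
$\|B\|_1$ the trace norm,
\be\det\,(I+B)=1+\tr B+O(\|B\|_1^2)\qquad{\rm as}\ \ \|B\|_1\to0.
\label{small}\ee

\begin{center}{\bf First step}\end{center}

Splitting the sum $(fg)_{i-j}=\sum_k f_{i-k}\,g_{k-j}$ into $k\ge0$ and
$k<0$ gives the familiar rule
\be T(fg)=T(f)\,T(g)+H(f)\,H(\tilde g),\label{rule}\ee
whose last term vanishes if $f\in\Hm$ or $g\in\Hp$. Put $L=T(\ph_+)$ and
$U=T(\ph_-)$. These are lower and upper triangular, respectively. By the
rule their inverses are $T(\ph_+\inv)$ and $T(\ph_-\inv)$, and
$T(\ph)=UL$. Since $bc=1$, the rule also gives
\be I-K=T(b)\,T(c)=U\,L\inv\,U\inv\,L,\label{comm}\ee
and so
\be(I-K)\,L\inv\,T(\ph)=U.\label{key}\ee

Now take the identity matrix, replace its first $n$ columns by those of
$L\inv\,T(\ph)$, and multiply on the left by $I-K$. By (\ref{key}) the
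first $n$ columns of the product are those of $U$, and the others are of
course those of $I-K$. Because $L\inv$ is lower triangular and $U$ is
upper triangular, this reads
\be(I-K)\,\twotwo{T_n(\ph_+\inv)\,T_n(\ph)}{0}{*}{I}
=\twotwo{T_n(\ph_-)}{*}{0}{I-K_n}.\label{main}\ee
The second factor differs from $I$ by an operator of finite rank, so we
may take determinants. The matrices $T_n(\ph_+\inv)$ and $T_n(\ph_-)$ are
triangular with ones on the diagonal, and we get
\be\det\,(I-K)\;D_n(\ph)=\det\,(I-K_n).\label{ratio}\ee

\begin{center}{\bf Second step}\end{center}

To complete the proof of (\ref{BO}) we must show that $\det\,(I-K)=1/Z$.
Let $K^{(t)}=H(b^t)\,H(\tilde c^{\,t})$ be the operator $K$ for the symbol
$\ph^t=\exp\,(t\log\ph)$. For a positive integer $m$ put
$X=T(\ph_-^{1/m})$ and $Y=T(\ph_+^{-1/m})$, so that $X^m=U$ and
$Y^m=L\inv$. By (\ref{comm}), applied to $\ph$ and to $\ph^{1/m}$,
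\[I-K=X^m\,Y^m\,X^{-m}\,Y^{-m},\qquad I-K^{(1/m)}=X\,Y\,X\inv\,Y\inv.\]
Call the last operator $C$, so that $XY=C\,YX$. In any product of $X$'s
and $Y$'s, changing an adjacent pair $XY$ to $YX$ releases on the left a
factor similar to $C$:
\[W\,XY\,W'=(W\,C\,W\inv)\;W\,YX\,W'.\]
It takes $m^2$ such interchanges to turn $X^mY^m$ into $Y^mX^m$. Hence
$I-K$ is a product of $m^2$ operators similar to $C$, and
\be\det\,(I-K)=\left[\det\,(I-K^{(1/m)})\right]^{m^2}.\label{count}\ee

As $t\to0$ we have $b^t=1+t\log b+O(t^2)$ in $\cB$, and likewise for $c$.
Also $(\log b)_k=-(\log\ph)_k$ and $(\log c)_{-k}=-(\log\ph)_{-k}$ for
$k>0$. Therefore, in trace norm,
\[K^{(t)}=t^2\,H(\log\ph)\,H(\log\tilde\ph)+O(t^3).\]
The product of Hankel matrices here has trace
\[s=\sum_{i,\,j\ge0}(\log\ph)_{i+j+1}\,(\log\ph)_{-i-j-1}
=\sum_{k=1}^\iy k\,(\log\ph)_k\,(\log\ph)_{-k}.\]
By (\ref{small}) the right side of (\ref{count}) is
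$(1-s/m^2+O(m^{-3}))^{m^2}$, which tends to $e^{-s}=1/Z$. The left side
does not depend on $m$, so (\ref{BO}) is proved. Since $K$ is trace class
we have $\|K_n\|_1\to0$, and the strong Szeg\"o limit theorem
$D_n(\ph)\to Z$ follows.

\vskip1ex
We turn finally to block determinants. Suppose, as in [1], that the
square matrix function $\ph$ has two factorizations
\[\ph=\ph_+\,\ph_-=\ps_-\,\ps_+,\]
where $\ph_+^{\pm1},\ \ps_+^{\pm1}$ have entries in $\cB\cap\Hp$ and
$\ph_-^{\pm1},\ \ps_-^{\pm1}$ have entries in $\cB\cap\Hm$. Define $K$ and
$K_n$ as before, but with
\[b=\ph_-\,\ps_+\inv,\qquad c=\ps_-\inv\,\ph_+,\]
and put $G=\det\ph_+(0)\,\det\ph_-(\iy)$, which is 1 under the
normalization of [1]. The identity is now
\be D_n(\ph)=G^n\,Z\,\det\,(I-K_n),\qquad Z=\det\,T(\ph)\,T(\ph\inv).
\label{block}\ee

The rule (\ref{rule}) holds for matrix functions, and $bc=I$ because
$cb=I$. So again $I-K=T(b)\,T(c)$. With $L$ and $U$ defined as before,
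three applications of the rule give
\[T(b)\,T(c)\,T(\ph_+\inv)\,T(\ph)=T(b)\,T(\ps_-\inv)\,T(\ph)
=T(b)\,T(\ps_+)=T(\ph_-),\]
which is (\ref{key}). Hence (\ref{main}) holds, with block rows and
columns. The determinants of $T_n(\ph_+\inv)$ and $T_n(\ph_-)$ are now
$(\det\ph_+(0))^{-n}$ and $(\det\ph_-(\iy))^n$, so the right side of
(\ref{ratio}) acquires the factor $G^n$. For the constant, multiply
(\ref{key}) on the left by $L$ and on the right by
$T(\ph\inv)=U\inv L\inv$. The result is
\[L\,(I-K)\,L\inv\cdot T(\ph)\,T(\ph\inv)=I.\]
By (\ref{rule}), $T(\ph)\,T(\ph\inv)$ differs from $I$ by a trace class
operator. Thus $Z\,\det\,(I-K)=1$, and (\ref{block}) is proved.

\begin{center}{\bf Acknowledgement}\end{center}

Relation (\ref{key}) is a rearrangement of the operator factorization used
in [1] and [4]. Replacing columns of the identity matrix is the device
behind the textbook proofs of Cramer's rule and Jacobi's theorem, and
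Petrov [11] uses it to prove Jacobi's theorem for operators. Our first
step is therefore a shortcut through B\"ottcher's argument and not a new
principle. What we add is a choice of columns for which $T_n(\ph)$ and
$I-K_n$ appear together in (\ref{main}), with no inverse or minor left to
identify.

Writing the constant as the determinant of a multiplicative commutator is
due to Widom [13]. Formula (\ref{count}) is an instance of the
bimultiplicativity of such determinants, known from the work of Helton and
Howe [9] and Brown [6]. The second step amounts to a proof of the case of
the Pincus--Helton--Howe formula needed here. For proofs of formulas of
that kind by differentiation, see [7] and [10].

\vspace{4ex}
\noi{\large\bf References}\vspace{2ex}

\noi[1]\ \ E. L. Basor and H. Widom, {\it On a Toeplitz determinant
identity of Borodin and Okounkov}, Integral Equations Operator Theory
{\bf 37} (2000) 397--401.\vspace{1.5ex}

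\noi[2]\ \ A. Borodin and A. Okounkov, {\it A Fredholm determinant formula
for Toeplitz determinants}, Integral Equations Operator Theory {\bf 37}
(2000) 386--396.\vspace{1.5ex}

\noi[3]\ \ A. B\"ottcher, {\it One more proof of the Borodin-Okounkov
formula for Toeplitz determinants}, Integral Equations Operator Theory
{\bf 41} (2001) 123--125.\vspace{1.5ex}

\noi[4]\ \ A. B\"ottcher, {\it On the determinant formulas by Borodin,
Okounkov, Baik, Deift, and Rains}, Oper. Theory Adv. Appl. {\bf 135}
(2002) 91--99.\vspace{1.5ex}

\noi[5]\ \ A. B\"ottcher and H. Widom, {\it Szeg\"o via Jacobi}, Linear
Algebra Appl. {\bf 419} (2006) 656--667.\vspace{1.5ex}

\noi[6]\ \ L. G. Brown, {\it The determinant invariant for operators with
trace class self commutators}, Lecture Notes in Math. {\bf 345}, Springer,
Berlin, 1973, 210--228.\vspace{1.5ex}

\noi[7]\ \ T. Ehrhardt, {\it A generalization of Pincus' formula and
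Toeplitz operator determinants}, Arch. Math. {\bf 80} (2003)
302--309.\vspace{1.5ex}

\noi[8]\ \ J. S. Geronimo and K. M. Case, {\it Scattering theory and
polynomials orthogonal on the unit circle}, J. Math. Phys. {\bf 20} (1979)
299--310.\vspace{1.5ex}

\noi[9]\ \ J. W. Helton and R. E. Howe, {\it Integral operators:
commutators, traces, index and homology}, Lecture Notes in Math.
{\bf 345}, Springer, Berlin, 1973, 141--209.\vspace{1.5ex}

\noi[10]\ \ I. Klich and R. Rajagopal, {\it An elementary approach to the
Szeg\H{o} theorems}, preprint, arXiv:2610.12724.\vspace{1.5ex}

\noi[11]\ \ L. Petrov, {\it A Borodin--Okounkov--Geronimo--Case identity
for tilted Toeplitz minors}, preprint, arXiv:2605.24976.\vspace{1.5ex}

\noi[12]\ \ B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer.
Math. Soc., Providence, 2005.\vspace{1.5ex}

\noi[13]\ \ H. Widom, {\it Asymptotic behavior of block Toeplitz matrices
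and determinants II}, Adv. Math. {\bf 21} (1976) 1--29.

\end{document}
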